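\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Endpoint regularity with blowdown singularities]{Endpoint $L^p$ regularity for Radon transforms with blowdown singularities, in all dimensions and with Lipschitz coefficients}
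\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we determine the exact $L^p$-Sobolev regularity of averages over the jets of solutions of an ordinary differential equation of order $d\ge3$ with Lipschitz right-hand side. In particular, these averages gain $1/p$ derivatives if and only if $p\ge 2d-2$. For smooth equations of order three they are the Radon transforms with fold and blowdown singularities, for which Bentsen proved this gain when $p>4$. We also show that with Lipschitz data a fold alone does not give the gain for any $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\theta$ be a smooth curve in $\rr^{d-1}$ with $\theta',\dots,\theta^{(d-1)}$ linearly independent. The operator
\begin{equation}\label{xray}
\cX f(x)=\int_0^1 f(t,x'-x_d\theta(t))\,dt,\qquad x=(x',x_d)\in\rr^d,
\end{equation}
is the adjoint of the X-ray transform restricted to the lines with directions $(\theta(t),1)$. For $d=3$ it gains $1/p$ derivatives on $L^p$ when $p>4$, by work of Pramanik and Seeger \cite{PS06} and the decoupling theorem of Bourgain and Demeter \cite{BD}. Ko, Lee and Oh obtained the range $p>2d-2$ in all dimensions, both for \eqref{xray} \cite{KLOx} and for convolution with measures on nondegenerate curves \cite{KLO}.

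For the variable coefficient problem, let $\Omega_L,\Omega_R$ be $d$-dimensional manifolds, and let $\cM\subset\Omega_L\times\Omega_R$ be a $(d+1)$-dimensional manifold whose projections to both factors are submersions. The associated Radon transform integrates $f$, with a smooth density, over the curves $\cM_x=\{y:(x,y)\in\cM\}$. Let $\pi_L,\pi_R$ be the projections of its canonical relation to $T^*\Omega_L$ and $T^*\Omega_R$. Suppose that $d=3$ and that $\pi_L$ has only fold singularities. Then the transform gains $1/4$ derivative on $L^2$ \cite{GS}. It gains $1/p$ derivatives on $L^p$ for $4<p<\infty$ if $\pi_R$ also has only folds (Pramanik and Seeger \cite{PS19}), or if $\pi_R$ is a blowdown (Bentsen \cite[Theorem 1.1]{Be21}).

We extend Bentsen's theorem to all dimensions, to all exponents including the critical one, and to coefficients that are only Lipschitz. To describe the geometry, use local coordinates $(x,t)$ on $\cM$, where $t$ is one of the coordinates of $y$. For fixed $t$, the curves $\{x:(x,y)\in\cM\}$ are the integral curves of a vector field $V=V_t$ on $\Omega_L$.

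\begin{defn}\label{adm}
We call $\cM$ {\bf admissible} if near each point there are such coordinates in which
\begin{enumerate}
\item[(i)] $V,\partial_tV,\dots,\partial_t^{d-1}V$ are linearly independent;
\item[(ii)] for each $t$, the hyperplane field spanned by $V,\partial_tV,\dots,\partial_t^{d-2}V$ is integrable.
\end{enumerate}
\end{defn}

For $d=3$, (i) says that $\pi_L$ has only folds and (ii) says that $\pi_R$ is a blowdown. In every dimension, admissible families have the following normal form, which makes sense without smoothness. Let $G:[0,1]\times\rr^d\to\rr$ be measurable, with $G(\cdot,0)$ bounded and
\[
|G(t,z)-G(t,\tilde z)|\le\Lambda|z-\tilde z|.
\]
For $x\in\rr^d$ let $\gamma_x$ be the solution of
\[
\gamma^{(d)}=G(t,\gamma,\gamma',\dots,\gamma^{(d-1)}),\qquad(\gamma,\gamma',\dots,\gamma^{(d-1)})(0)=x,
\]
and define
\begin{equation}\label{R}
\cR f(x)=\int_0^1 f\big(t,\gamma_x(t),\gamma_x'(t),\dots,\gamma_x^{(d-2)}(t)\big)\,dt .
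\end{equation}
We write $L^p_s$ for the usual Bessel potential space.

\begin{thm}\label{main}
Let $d\ge3$, $1<p<\infty$, $\chi\in C_c^\infty(\rr^d)$, and
\[
s(p)=\min\Big\{\frac1p,\ \frac1{2d-2},\ \frac1{(d-1)p'}\Big\}.
\]
Then $\|\chi\cR f\|_{L^p_{s(p)}}\le C\|f\|_p$, where $C$ depends only on $d,p,\chi$ and $\Lambda$. For no $G$ and no $s>s(p)$ is $\cR$ bounded from $L^p_{\rm comp}$ to $L^p_{s,\rm loc}$. In particular,
\[
\cR:L^p_{\rm comp}\to L^p_{1/p,\rm loc}\quad\text{if and only if}\quad p\ge2d-2.
\]
\end{thm}

\begin{cor}\label{cor}
The Radon transform of an admissible $\cM$ maps $L^p_{\rm comp}(\Omega_R)$ to $L^p_{s(p),\rm loc}(\Omega_L)$ for $1<p<\infty$. In particular, the theorem of \cite{Be21} holds at $p=4$.
\end{cor}

Pramanik and Seeger \cite{PS19} conjectured that for smooth families with $d=3$ the assumption on $\pi_R$ is unnecessary. At the regularity of Theorem \ref{main} it cannot be dropped.

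\begin{thm}\label{counter}
There is a Lipschitz function $H:\rr\to\rr$ such that
\[
\cX_Hf(x)=\int_0^1f\big(t,\,x_1-tx_3,\,x_2-t(x_1+H(x_3))\big)\,dt
\]
is unbounded from $L^p_{\rm comp}$ to $L^p_{1/p,\rm loc}$ for every $1<p<\infty$.
\end{thm}

Here $V=(t,t^2+tH'(x_3),1)$, so the fold condition holds uniformly: $\det(V,\partial_tV,\partial_t^2V)=2$. We do not decide whether the $L^4$ estimate holds for all \emph{smooth} three-dimensional families satisfying (i) alone.

The $\eps$-loss in \cite{BD} cannot be afforded at $p=2d-2$, and we use no decoupling theorem as a black box. Instead we prove a loss-free inequality by showing that its best constant is at most a fixed number plus half of itself. The argument combines several known ideas: the approximation of cones by cylinders \cite{PS07}, the elementary square function estimate for the moment curve \cite{GGPRY}, the bilinear Whitney decomposition \cite{TVV}, and the principle that the high frequency part of a square function is small \cite{GMW}. The induction on the type of the singularity follows \cite{KLO}. Passing from constant to variable coefficients by rescaling goes back to \cite{BHS,PS19}. Loss-free subcritical decoupling for positively curved hypersurfaces is the subject of the recent preprint \cite{Loss}, which we do not use.

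Section \ref{examples} contains the normal form, the necessity of $s\le s(p)$, and the proof of Theorem \ref{counter}. In Section \ref{setup} we compare the flow of the equation with a linear flow. In Section \ref{decomp} we state a decoupling inequality and some $L^2$ estimates, which are proved in Sections \ref{dec} and \ref{L2sec}. In Section \ref{sob} we sum the pieces and finish the proof of Theorem \ref{main}. Throughout, $n=d-1$, $\langle w\rangle=1+|w|$, and $c,C$ are positive constants that may change from line to line.

\section{Some Examples}\label{examples}

\subsection{Fold and blowdown singularities}
Let $d=3$. The canonical relation is parametrized by the triples $(x,\xi,t)$ with $\xi\ne0$ and $\xi(V_t)=0$, and $\pi_L$ forgets $t$. So $\pi_L$ is singular on $\cL=\{\xi(\partial_tV)=0\}$, and it has a fold there exactly when $\xi(\partial_t^2V)\neq0$. This is condition (i). A kernel field for $\pi_R$ is the Hamiltonian field of $\xi(V_t)$, and it sends $\xi(\partial_tV)$ to $\xi([V,\partial_tV])$. The blowdown condition, that this field is tangent to $\cL$, is therefore (ii).

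Thus Corollary \ref{cor} covers the examples of \cite{Be21}: the adjoints of X-ray transforms for curved Gelfand-admissible line complexes \cite{GU}, and the averages on the Heisenberg group studied in \cite{Be20}. The family in \eqref{xray} is admissible for every $d$, since there $V$ does not depend on $x$.

\begin{proof}[Proof that Theorem \ref{main} implies Corollary \ref{cor}]
By the Frobenius theorem there is locally a smooth $\phi(x,t)$ with $d_x\phi\ne0$ and $(\partial_t^jV)\phi=0$ for $j<n$. Differentiating in $t$, we find that $(\partial_t^jV)\partial_t^m\phi$ vanishes for $j+m<n$ and equals $\pm(\partial_t^nV)\phi\neq0$ for $j+m=n$. Hence $(\phi,\dots,\partial_t^n\phi)$ are coordinates on $\Omega_L$ for each $t$, and $\partial_t^d\phi=G(t,\phi,\dots,\partial_t^n\phi)$ for a smooth $G$. The functions $t,\phi,\dots,\partial_t^{n-1}\phi$ are annihilated by $V$, so they are coordinates on $\Omega_R$. After localizing and extending $G$, we obtain \eqref{R} with a smooth density $a(x,t)$. This operator equals
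\[
a(x,1)\cR f(x)-\int_0^1\partial_ua(x,u)\,\cR(\1_{\{t\le u\}}f)(x)\,du.\qedhere
\]
\end{proof}

\subsection{Sharpness}
Suppose that $\cR$ gains $s\in(0,1)$ derivatives on $L^p$. We use the inequality
\begin{equation}\label{diff}
\|F(\cdot+w)-F\|_p\lesssim|w|^s\|F\|_{L^p_s}.
\end{equation}
Subtracting $\gamma_0$ from all solutions, we may assume that $\gamma_0=0$. Let $\delta$ be small, $r\le1$, and $\lambda=cr^{-1}\delta^{-n}$. Take $m$ disjoint intervals $I$ of length $\delta$ in a short fixed interval $[0,t_1]$, choose $t_I\in I$, and put
\[
f_I(t,z)=\1_I(t)\1_{\{|z|\le Cr\}}\exp\Big(i\lambda\sum_{j=0}^{n-1}\frac{(t_I-t)^j}{j!}z_j\Big).
\]
By Taylor's theorem, $|\cR f_I(x)-\delta e^{i\lambda\gamma_x(t_I)}|\le\delta/10$ for $|x|\le2r$, if $c$ is small. For $w=(\pi/\lambda,0,\dots,0)$ we have $\lambda(\gamma_{x+w}-\gamma_x)(t_I)=\pi+O(t_1)$. So $|\cR f_I(x+w)-\cR f_I(x)|\ge\delta$ for $|x|\le r$. Testing on $\sum\pm f_I$ and using Khinchine's inequality gives
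\[
\lambda^sm^{1/2}\delta\, r^{1/p}\lesssim(m\delta)^{1/p}.
\]
Letting $r\to0$ gives $s\le1/p$. Letting $\delta\to0$ gives $s\le1/(2n)$ if $m\approx\delta^{-1}$, and $s\le1/(np')$ if $m=1$.

\subsection{A fold without a blowdown}
We prove Theorem \ref{counter} by a martingale version of the Venetian blind construction (compare \cite{CC}). Let $(h_j)$ be the dyadic martingale on $[0,1]$ that starts at $0$, has increments $\pm1/N$, and stops when $|h_j|=1$. Fix $j_N$ so that $S=\{h_{j_N}=-1\}$ has measure at least $1/3$, and let $H_N(u)=\int_0^uh_{j_N}$. Then $H_N$ is $1$-Lipschitz and vanishes at $0$ and $1$.

Let $0\le t\le1$. The set $S$ is covered by the maximal dyadic intervals $J$ on which the mean of $h_{j_N}$ is within $1/N$ of $-t$. On such an interval $H_N(u)+tu$ varies by $O(|J|/N)$, because the $j$th increment has a primitive bounded by $2^{-j}/N$. Hence $\{H_N(u)+tu:u\in S\}$ has measure $O(1/N)$.

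Put $H(u)=2^{-N}H_N(2^Nu-1)$ on $[2^{-N},2^{1-N}]$ for $N\ge1$, and $H=0$ elsewhere. Let $S_N$ be the closure of the corresponding copy of $S$. Then $|S_N|\gtrsim2^{-N}$, while the compact set
\[
E_N=\{(t,-H(u)-tu):0\le t\le1,\ u\in S_N\}
\]
has area $O(2^{-N}/N)$. Let $f(t,y)=e^{i\lambda y_2}$ if $|y_2|\le3$ and $(t,y_1)$ is within $1/\lambda$ of $E_N$, and let $f=0$ otherwise. For large $\lambda$ we have $\|f\|_p^p\lesssim2^{-N}/N$. If $x_3\in S_N$, $|x_2|\le2$ and $|x_1+H(x_3)|\le1/\lambda$, then
\[
\cX_Hf(x)=e^{i\lambda x_2}\int_0^1e^{-i\lambda t(x_1+H(x_3))}\,dt,
\]
and the integral has modulus at least $1/2$. By \eqref{diff} with $w=(0,\pi/\lambda,0)$, we get $\|\chi\cX_Hf\|_{L^p_{1/p}}^p\gtrsim2^{-N}$ for a fixed cutoff $\chi$. Letting $N\to\infty$ proves Theorem \ref{counter}.

\section{Initial Setup}\label{setup}

Write $z=(z_0,\dots,z_n)=(z',z_n)$, with dual variable $\tau$ and standard basis $\mathbf e_0,\dots,\mathbf e_n$. Put $Z_tx=(\gamma_x,\dots,\gamma_x^{(n)})(t)$. When $G=0$ this is a linear map $\Gamma_t$, with
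\begin{equation}\label{Gamma}
(\Gamma_t^T\tau)_j=\sum_{m\le j}\frac{t^{j-m}}{(j-m)!}\,\tau_m .
\end{equation}
By Gronwall's inequality the maps $Z_t$ are uniformly bi-Lipschitz. If $\Lambda\le1$ their Jacobians are $1+O(\Lambda)$, and
\begin{equation}\label{gron}
Z_t(x+w)-Z_tx=\Gamma_tw+e,\qquad|e|+|\partial_te|\lesssim\Lambda|w|.
\end{equation}

For $v$ on $[0,1]\times\rr^d$ let
\[
\cA v(x)=\int_0^1v(t,Z_tx)\,dt .
\]
This operator is bounded on every $L^p$. A function $f(t,z')$ is also a function of $(t,z)$, and then $\cR f=\cA f$, but $\|f\|_p$ is always taken on $[0,1]\times\rr^n$. Convolutions and Fourier multipliers act in $z$ for fixed $t$, and \emph{spectrum} means the support of the Fourier transform in $z$. By density we may assume that the spectrum of $f$ is a compact subset of $\{\tau_{n-1}\ne0\}$, so that our decompositions of $f$ are finite.

\subsection{Rescaling}
The dilations $z\mapsto\lambda z$, $\lambda\in\rr\setminus\{0\}$, preserve our class of equations and the constant $\Lambda$. For a second symmetry, fix $0\le i\le n$, put $L=n-i$, and let
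\[
D_\rho z=(\rho^{j-i}z_j)_j,\qquad 0<\rho\le1 .
\]
If $I=[t_0,t_0+\rho]$ and $\tilde v(t,z)=v(t_0+\rho t,D_\rho^{-1}z)$, then
\begin{equation}\label{resc}
\cA(\1_Iv)(x)=\rho\,\tilde\cA\tilde v(D_\rho Z_{t_0}x).
\end{equation}
Here $\tilde\cA$ belongs to $\tilde G(t,z)=\rho^{L+1}G(t_0+\rho t,D_\rho^{-1}z)$, whose Lipschitz constant is at most $\rho\Lambda$. The spectrum is transformed by $D_\rho^{-1}$. Computing Jacobians, we see that
\begin{equation}\label{rescp}
\|\tilde\cR\tilde f\|_p\le B\|\tilde f\|_p\quad\Longrightarrow\quad\|\cR(\1_If)\|_p\lesssim B\rho^{1-(L+1)/p}\|\1_If\|_p .
\end{equation}
Bi-Lipschitz maps preserve $L^p_s$ for $0\le s\le1$. So by cutting $[0,1]$ into finitely many intervals we may assume that $\Lambda$ is as small as we like. From now on $\Lambda\le1$.

A compact set $K\subset\rr^n$ has \emph{type $L$}, where $1\le L\le n$, if $(\tau_{n-L},\dots,\tau_{n-1})\ne0$ on $K$. On the part of $K$ where $\tau_j=0$ for all $j>i$ we then have $|\tau_i|\approx1$. Since $D_\rho^{-1}$ shrinks the coordinates with $j<i$, rescaling with a small fixed $\rho$ and using a partition of unity gives the following reduction.
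\begin{itemize}
\item[(R)] Let $c>0$. An estimate for spectra of type $L$ reduces to the case of type $L-1$ (absent if $L=1$), and the case where $\Lambda\le c$ and the spectrum lies in $\{|\tau-\mathbf e_i|_\infty\le c\}$.
\end{itemize}

\subsection{Linearization}
Let
\[
\fN_p(v)=\sup\big\|\cA\big[\1_J(t)\,v(t,z+u(t))\big]\big\|_p,
\]
where the supremum is over intervals $J$ and continuous $u:[0,1]\to\rr^d$. These operations enlarge neither the spectrum nor the norm of $v$. So a bound for $\|\cA v\|_p$ that depends only on the spectrum and the norm also holds for $\fN_p(v)$. Put
\[
v^{w,t_0}(t,z)=v(t,z+\Gamma_{t-t_0}w),\qquad v^w=v^{w,0}.
\]
For fixed $x$, the function $w\mapsto\cA v^{w,t_0}(x)$ has only the frequencies $\Gamma^T_{t-t_0}\tau$, with $t$ in the support of $v$ and $\tau$ in its spectrum. The next lemma lets us use this fact in place of Fourier analysis in $x$. If $v$ is supported where $t\in I$, write
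\[
[v]_I=|\cA v|+\frac1{|I|}\int_I|\cA(\1_{\{t\le u\}}v)|\,du .
\]

\begin{lem}\label{lin}
Let $t_0\in I$ and $|I|\le7\rho$. Let $v$ be supported where $t\in I$, with spectrum in $\{|D_\rho^{-1}\tau|\lesssim1\}$, and let $F=(\cA v)\circ Z_{t_0}^{-1}$. Then
\begin{gather}
\big\|F(\cdot+w)-(\cA v^{w,t_0})\circ Z_{t_0}^{-1}\big\|_p\lesssim\rho\Lambda\langle D_\rho w\rangle^{d+2}\,\fN_p(v),\label{lin1}\\
\rho^{i-j}|\partial_jF|\lesssim\sum_m[\rho^{i-m}\partial_mv]_I\circ Z_{t_0}^{-1},\qquad\|\partial_jF\|_p\lesssim\rho^{j-i}\,\fN_p(v).\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
By rescaling we may take $\rho=1$ and $t_0=0$, on a time interval of length at most $7$. Integration by parts gives
\begin{equation}\label{ibp}
\Big|\int a(t)v(t,Z_tx)\,dt\Big|\lesssim(\|a\|_\infty+\|a'\|_\infty)\,[v]_I(x).
\end{equation}
Choose a Schwartz function $\varphi$ with $v(t,y)=\int v(t,y+u)\varphi(u)\,du$. With $e$ as in \eqref{gron},
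\[
F(x+w)-\cA v^w(x)=\iint v^w(t,Z_tx+u)\,\big(\varphi(u-e)-\varphi(u)\big)\,dt\,du .
\]
The last factor and its $t$-derivative are $O(\Lambda\langle w\rangle^{d+2}\langle u\rangle^{-d-1})$. So \eqref{lin1} follows from \eqref{ibp} and Minkowski's inequality. Next,
\[
F(x+w)-F(x)=\int\nabla v(t,Z_tx)\cdot(\Gamma_tw+e)\,dt+O(|w|^2),
\]
and \eqref{ibp} gives the first part of \eqref{lin2}. The second part follows because $\partial_mv$ is a superposition of translates of $v$.
\end{proof}

\section{Initial Decomposition}\label{decomp}

The following estimates are proved in Section \ref{L2sec}, using only Section \ref{setup}.

\begin{prop}\label{L2}
Let $1\le L\le n$ and let $K$ have type $L$.
\begin{enumerate}
\item[(a)] If $v$ has spectrum in $K\times[-\eta,\eta]$, then $\|\cA v\|_2\lesssim\eta^{1/(2L)}\|v\|_2$.
\item[(b)] If $f$ has spectrum in $K$ and $B$ is a ball of radius $R\ge1$, then $\int_B|\cR f|^2\lesssim R^{1-1/L}\|f\|_2^2$.
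\item[(c)] Let $2\le q<\infty$, $c=1/(2nq)$, and $\|v\|_q+\nu^{-1}\|\partial_nv\|_q\le1$. Then
\[
\big\|\cA[v(t,z+w)-v(t,z)]\big\|_q\lesssim(\nu|w|)^c .
\]
If in addition $v$ has spectrum in $\{|\tau|\approx\mu\}$, then $\|\cA v\|_q\lesssim(\nu/\mu)^c$.
\end{enumerate}
\end{prop}

Now let $2\le L\le n$ and $i=n-L$. For a small $c_1>0$ and $\ell\ge0$ put
\[
\Pi_\ell=\Big\{\tau\in\rr^n:\ |\tau-\mathbf e_i|_\infty\le c_1,\quad2^{-n}c_1\le\max_{i<j<n}2^{\ell(j-i)}|\tau_j|\le c_1\Big\}.
\]
Then $D_{2^{-m}}^{-1}\Pi_\ell\subset\Pi_{\ell-m}$ for $m\le\ell$, and $\Pi_0$ has type $L-1$. If $f$ has spectrum in $\{|\tau-\mathbf e_i|_\infty\le c_1/2\}$, an anisotropic dyadic partition of unity gives $f=\sum_\ell P_\ell f$, where the multiplier $P_\ell$ is supported in $\Pi_\ell$ and its kernel has $L^1$ norm $O(1)$. By interpolation between $L^2$ and $L^\infty$,
\begin{equation}\label{lp}
\sum_\ell\|P_\ell f\|_p^p\lesssim\|f\|_p^p,\qquad2\le p<\infty .
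\end{equation}

Let $\cI_\ell$ be the set of dyadic intervals of length $2^{-\ell}$ in $[0,1]$. Consider any finite sequence $f=(f_\ell)$ such that $f_\ell$ has spectrum in $\Pi_\ell$. Write $f_{\ge\ell}=\sum_{m\ge\ell}f_m$ and
\[
a_\ell=\Big(\sum_{I\in\cI_\ell}|\cR(\1_If_\ell)|^2\Big)^{1/2},\qquad b_\ell=\Big(\sum_{I\in\cI_\ell}|\cR(\1_If_{\ge\ell})|^2\Big)^{1/2}.
\]
We also put
\[
\cB_\ell(g)=2^{\ell(\frac12-\frac1p)}\Big(\sum_{I\in\cI_\ell}\fN_p(\1_Ig)^p\Big)^{1/p},\qquad
\|f\|_{p,q}=\Big(\sum_\ell2^{-\ell q(\frac12-\frac Lp)}\|f_\ell\|_p^q\Big)^{1/q}.
\]
Our decoupling inequality says that a bound for the square functions $a_\ell$ implies the same bound for the whole sum.

\begin{prop}\label{decoupling}
There is $\beta>0$ such that for $2L\le p\le2L+\beta$ one can choose $c_1,\eps_1>0$ with the following property. Let $q\in\{1,p\}$, and suppose that
\begin{equation}\label{hyp}
\Big\|\sum_\ell a_\ell\Big\|_p\le A\|f\|_{p,q}
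\end{equation}
for all such sequences and all $G$ with $\Lambda\le\eps_1$. Then, for the same sequences and equations and all $m\ge0$,
\[
\|\cR f_{\ge0}\|_p+\cB_m(f_{\ge m})\lesssim A\|f\|_{p,q}.
\]
Moreover $b_m\lesssim\sum_{\ell\ge m}a_\ell+e_m$, where $\|e_m\|_p\lesssim2^{-cm}A\|f\|_{p,q}$.
\end{prop}

We will apply this with $L=n$ and $p=q=2n$ in Section \ref{sob}. First we use it to treat the lower types.

\begin{prop}\label{lower}
Let $1\le L\le n-1$ and $2L<p<\infty$, and let $K$ have type $L$. If $f$ has spectrum in $K\cap\{|\tau_{n-1}|\le\eta\}$, then $\|\cR f\|_p\lesssim\eta^c\|f\|_p$.
\end{prop}

Before the proof we record a consequence of the case of type $L-1$, where $2\le L\le n$. If $p>2L-2$ and $f_\ell$ has spectrum in $\Pi_\ell\cap\{2^{\ell(L-1)}|\tau_{n-1}|\le\eta\}$, then H\"older's inequality and \eqref{rescp} give
\begin{equation}\label{piece}
\|a_\ell\|_p\le\cB_\ell(f_\ell)\lesssim\min\{1,\eta\}^c\,2^{-\ell(\frac12-\frac Lp)}\|f_\ell\|_p .
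\end{equation}

\begin{proof}[Proof that Propositions \ref{L2} and \ref{decoupling} imply Proposition \ref{lower}]
For $L=1$, let $R\to\infty$ in Proposition \ref{L2}(b), insert a smooth multiplier, and interpolate with $L^\infty$. The gain in $\eta$ is vacuous here, since $|\tau_{n-1}|\gtrsim1$ on $K$.

Let $L\ge2$ and argue by induction. By interpolation with $L^\infty$ we may assume $p\le2L+\beta$, and by (R) we may assume $f=\sum f_\ell$ with $f_\ell=P_\ell f$. By \eqref{piece}, the hypothesis \eqref{hyp} holds with $q=1$. Hence $\|\cR f_\ell\|_p\lesssim2^{-\ell(1/2-L/p)}\|f\|_p$. Since $|\cR f_\ell|\le2^{\ell/2}a_\ell$, \eqref{piece} also gives $\|\cR f_\ell\|_p\lesssim2^{C\ell}\eta^c\|f\|_p$. Sum the smaller of the two bounds.
\end{proof}

\section{Decoupling}\label{dec}

\subsection{Sums of quadratic expressions}
Let $2\le L\le n$, $4\le p<\infty$ and $\rho=2^{-\ell}$. For each $I\in\cI_\ell$, let $h_I[f]$ be a linear combination, with coefficients $O(1)$, of at most $M$ products
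\[
\cR(\1_Jf)\,\overline{\cR(\1_{J'}f)},\qquad J,J'\text{ intervals in }7I\cap[0,1].
\]
We show that the sum of these expressions changes little when each one is translated.

\begin{lem}\label{quad}
If $f$ has spectrum in $\{|D_\rho^{-1}\tau|\lesssim1\}$ and $w_n=0$, then
\[
\Big\|\sum_Ih_I[f]-\sum_I\frac1\rho\int_Ih_I[f^{w,t}]\,dt\Big\|_{p/2}\lesssim M\rho^{1/(np)}\langle D_\rho w\rangle^{d+2}\,\cB_\ell(f)^2 .
\]
\end{lem}

\begin{proof}
Let $v(t,z)=\rho^{-1}h_I[f](Z_t^{-1}z)$ for $t\in I$, so that $\cA v=\sum_Ih_I[f]$. By H\"older's inequality and \eqref{lin2},
\[
\|v\|_{p/2}+\rho^{-L}\|\partial_nv\|_{p/2}\lesssim M\cB_\ell(f)^2 .
\]
Since $w_n=0$, we have $\rho^L|w|\le\rho|D_\rho w|$. So by Proposition \ref{L2}(c) we may replace $v(t,z)$ by $v(t,z+w)$. By \eqref{lin1} and H\"older's inequality, the latter function differs from $\rho^{-1}h_I[f^{w,t}](Z_t^{-1}z)$ by $O(M\rho\langle D_\rho w\rangle^{d+2}\cB_\ell(f)^2)$ in $L^{p/2}(dt\,dz)$. Apply $\cA$.
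\end{proof}

\subsection{Proof of Proposition \ref{decoupling}}
Fix $\ell_*$. Let $\cD$ be the best constant in $\|\cR f_{\ge0}\|_p\le\cD\|f\|_{p,q}$, over all $G$ with $\Lambda\le\eps_1$ and all sequences vanishing for $\ell>\ell_*$. By \eqref{hyp} it is finite, and we will bound it independently of $\ell_*$. Until the last step the implicit constants do not depend on $c_1$ or $\eps_1$, and the exponents $c$ are uniform for $2L\le p\le2L+1$.

Normalize $\|f\|_{p,q}=1$. For $I\in\cI_\ell$, rescaling shifts the index of the sequence by $\ell$, and \eqref{rescp} gives
\[
\fN_p(\1_If_{\ge\ell})\lesssim2^{-\ell(\frac12-\frac1p)}\,\cD\,\|\1_If\|_{p,q}.
\]
By Minkowski's inequality,
\begin{equation}\label{BD}
\cB_\ell(f_{\ge\ell})\lesssim\cD .
\end{equation}

\subsubsection*{The Whitney decomposition}
For $I\in\cI_\ell$ put $F_I=\cR(\1_If_{\ge\ell})$. For $m\le\ell$, consider the ordered pairs $I,I'\in\cI_\ell$ that lie in a common member of $\cI_m$. Call two intervals \emph{close} if they are equal or adjacent. Let $S_{\ell,m}$ be the sum of $F_I\overline{F_{I'}}$ over the close pairs. Let $\Delta_{\ell,m}$ be the sum over the pairs that are not close but have close parents. Then $S_{m,m}=b_m^2$, and splitting off $f_\ell$ gives
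\[
S_{\ell,m}=S_{\ell+1,m}+\Delta_{\ell+1,m}+O(a_\ell b_\ell+a_\ell^2).
\]
Let $a=\sum_{\ell\ge m}a_\ell$ and $b=\max_{\ell\ge m}b_\ell$. Telescoping, we get $b^2\lesssim ab+a^2+e_m^2$, and hence
\begin{equation}\label{tree}
b_m\lesssim\sum_{\ell\ge m}a_\ell+e_m,\qquad\text{where}\quad e_m^2=\sum_{m\le m'<\ell}|\Delta_{\ell,m'}| .
\end{equation}

Group the terms of $\Delta_{\ell,m'}$ by their first interval. This writes it as $\sum_Ih_I[f_{\ge\ell}]$ with $M\lesssim1$. Take $w=u\rho^{-1}\mathbf e_{i+1}$ with $u\in\rr$; then $w_n=0$ because $L\ge2$. Fix $x$ and $t\in I$. By \eqref{Gamma}, for $J\subset7I$ the function $u\mapsto\cR(\1_Jf_{\ge\ell}^{w,t})(x)$ has only the frequencies
\[
(t'-t)/\rho+O(c_1),\qquad t'\in J.
\]
The two intervals of each pair are at least $\rho$ apart. So if $c_1$ is small, $u\mapsto h_I[f_{\ge\ell}^{w,t}](x)$ has no frequencies in $[-\frac12,\frac12]$. Integrate the difference in Lemma \ref{quad} against a Schwartz function of $u$ with integral $1$ and spectrum in this interval. The second sum disappears, and \eqref{BD} gives $\|\Delta_{\ell,m'}\|_{p/2}\lesssim2^{-c\ell}\cD^2$. Therefore
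\begin{equation}\label{em}
\|e_m\|_p\lesssim2^{-cm}\cD .
\end{equation}

\subsubsection*{The first scale}
Let $m$ be large, $R=2^{Lm}$ and $c_1=1/R$. Suppose that for each $I\in\cI_m$ the function $u_I\in L^{2L}(\rr^d)$ has spectrum in
\begin{equation}\label{moment}
\big\{\xi:\ \xi_{i+j}=t^j/j!+O(1/R)\text{ for }1\le j\le L,\text{ for some }t\in I\big\}.
\end{equation}
We recall from \cite{GGPRY} the square function estimate
\begin{equation}\label{sq}
\Big\|\sum u_I\Big\|_{2L}\lesssim\Big\|\Big(\sum|u_I|^2\Big)^{1/2}\Big\|_{2L},
\end{equation}
with a constant independent of $m$. To prove it in this form, expand the $2L$th power. A term can be nonzero only if there are points $t_1,\dots,t_L$ and $t_1',\dots,t_L'$ in the respective intervals whose first $L$ power sums agree up to $O(1/R)$. By Newton's identities, so do the coefficients of the monic polynomials with these roots. The roots therefore agree, after a permutation, up to $O(R^{-1/L})=O(2^{-m})$. So each $L$-tuple of intervals is paired with $O(1)$ others, and the Cauchy--Schwarz inequality gives \eqref{sq}.

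Let $\omega_R=\omega(\cdot/R)$, where $\omega\ne0$ is a Schwartz function with spectrum in the unit ball. Fix $x$ and put $g_I(w)=\cR(\1_If_{\ge m}^w)(x)$. By \eqref{Gamma}, the spectrum of $\omega_R^2g_I$ lies in a bounded part of \eqref{moment}. Bernstein's inequality, \eqref{sq} and H\"older's inequality give
\[
\Big\|\omega_R^2\sum g_I\Big\|_{L^p(dw)}\lesssim R^{d(\frac1{2L}-\frac1p)}\Big\|\omega_R\Big(\sum|g_I|^2\Big)^{1/2}\Big\|_{L^p(dw)} .
\]
The power of $R$ is at most $2^{d\beta m}$. Take the $L^p$ norm in $x$ and divide by $R^{d/p}$. On the left use \eqref{lin1} with $\rho=1$. On the right, the square function is $b_m$ for the sequence $f^w$, so \eqref{hyp}, \eqref{tree} and \eqref{em} apply. We obtain
\[
\|\cR f_{\ge m}\|_p\lesssim2^{d\beta m}(A+2^{-cm}\cD)+\eps_1R^{d+2}\cD .
\]
Finally $\sum_{\ell<m}|\cR f_\ell|\le2^{m/2}\sum_\ell a_\ell$. Thus
\[
\cD\le C2^{Cm}A+C\big(2^{(d\beta-c)m}+\eps_1R^{d+2}\big)\cD .
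\]
Choose $\beta<c/d$, then $m$ large, and then $\eps_1$ small. The last term is absorbed, and $\cD\lesssim A$. The remaining assertions follow from \eqref{BD}, \eqref{tree} and \eqref{em}. \qed

\subsection{Reduction to type one}
From here on $L=n$, $i=0$ and $p=2n$, unless stated otherwise. For dyadic $r>0$ and $\delta\le1$, let
\[
Q_{r,\delta}=\{\tau\in\rr^n:\ r\delta|\tau_{n-1}|\approx1,\quad r\delta^{n-j}|\tau_j|\lesssim1\text{ for all }j\},
\]
and define, with a sum over dyadic intervals,
\[
g_{r,\delta}(f)=\Big(r^{-1/n}\delta^{-1}\sum_{|J|=\delta}|\cR(\1_Jf)|^2\Big)^{1/2}.
\]

Let $f_\ell$ have spectrum in $\Pi_\ell$, and use the variables $\sigma_j=2^{\ell j}\tau_j$. By smooth dyadic partitions of unity, split $f_\ell$ into pieces $f_{\ell,\eta,\kappa}$ on whose spectrum
\begin{equation}\label{ek}
|\sigma_{n-1}|\approx\eta,\qquad\max_{1\le j\le n-1}\kappa^j|\sigma_{n-1-j}|\approx\eta .
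\end{equation}
The multipliers are bump functions adapted to rectangles centered at the origin. On $\Pi_\ell$ we have $\sigma_0\approx1$ and $\max_{j\ge1}|\sigma_j|\approx c_1$, and $c_1$ is now a small fixed constant. So only those dyadic $\eta,\kappa$ occur for which
\[
\kappa\le1,\qquad\kappa^{n-2}\lesssim\eta\lesssim\kappa .
\]
In particular $\sum_{\eta,\kappa}\kappa^{1/(2n)}\lesssim1$. The spectrum of $f_{\ell,\eta,\kappa}$ lies in $Q_{r,\delta}$ with
\begin{equation}\label{rd}
r=2^{n\ell}/(\eta\kappa),\qquad\delta=2^{-\ell}\kappa .
\end{equation}

\begin{lem}\label{typeone}
With $r,\delta$ as in \eqref{rd},
\[
a_\ell\lesssim\sum_{\eta,\kappa}\kappa^{1/(2n)}g_{r,\delta}(f_{\ell,\eta,\kappa})+e'_\ell,\qquad\|e_\ell'\|_p\lesssim2^{-c\ell}\|f_\ell\|_p .
\]
\end{lem}

\begin{proof}
Let $\rho=2^{-\ell}$, and let $c_2>0$ be small. By \eqref{piece}, the sum of the pieces with $\eta<\rho^{c_2}$ can be put into $e'_\ell$. There remain $O((1+\ell)^2)$ pieces. Let $f$ be one of them, and put
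\[
h_I[f]=|\cR(\1_If)|^2-C_0\sum_{J\subset I,\ |J|=\kappa\rho}|\cR(\1_Jf)|^2 .
\]
Let $w=D_\rho^{-1}(u,0)$ with $u\in\rr^n$, and let $\omega\ne0$ be a Schwartz function with spectrum in a small fixed ball. We claim that if $C_0$ is large, then for all $x$ and all $t\in I$,
\begin{equation}\label{neg}
\int h_I[f^{w,t}](x)\,|\omega(\eta u)|^2\,du\le0 .
\end{equation}

By Plancherel's theorem it suffices to show that each $\xi\in\rr^n$ lies in the spectra of $O(1)$ of the functions $u\mapsto\omega(\eta u)\cR(\1_Jf^{w,t})(x)$. Consider the polynomial $P(y)=(\Gamma_{-y}^T\xi)_{n-1}$, whose $j$th derivative is $\pm(\Gamma_{-y}^T\xi)_{n-1-j}$. If $\xi$ lies in the spectrum belonging to $J$, then by \eqref{ek} there is $y\in(J-t)/\rho$ with
\[
|P(y)|\lesssim\eta,\qquad\max_{1\le j\le n-1}\kappa^j|P^{(j)}(y)|\gtrsim\eta .
\]
The set of such $y$ is a union of $O(1)$ intervals, on each of which $|P|\lesssim\eta$ and $|P^{(j)}|\gtrsim\eta\kappa^{-j}$ for one $j\ge1$. By the mean value theorem for $j$th differences, each of them has length $O(\kappa)$. This proves \eqref{neg}.

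By \eqref{neg}, Lemma \ref{quad} and \eqref{piece}, $\sum_Ih_I[f]$ is bounded above by a function of $L^n$ norm $O(\eta^{-C}\rho^{1/(np)}\|f_\ell\|_p^2)$. This is acceptable if $c_2$ is small. Finally,
\[
\sum_{|J|=\kappa\rho}|\cR(\1_Jf)|^2=(\kappa^{n-1}/\eta)^{1/n}g_{r,\delta}(f)^2\lesssim\kappa^{1/n}g_{r,\delta}(f)^2.\qedhere
\]
\end{proof}

\section{$L^2$ Estimates}\label{L2sec}

In this section $1\le L\le n$ is arbitrary and $i=n-L$.

\subsection{Proof of Proposition \ref{L2}(a)}
We use induction on $L$. By (R) we may assume that $\Lambda\le\eps_0$, a small constant, and that $K$ is contained in
\[
\Sigma=\{|\tau_i-1|\le c_0,\quad|\tau_j|\le c_0\text{ for }j<i,\quad|\tau_j|\le1\text{ for }i<j<n\}.
\]
Here $c_0$ is so small that $(\Gamma_t^T\tau)_i\ge\frac12$ for $\tau\in\Sigma$ and $|t|\le1$. Let $T=T(\eps,\eta)$ be the best constant in $\|\cA v\|_2\le T\eta^{1/(2L)}\|v\|_2$, over all $G$ with $\Lambda\le\eps$ and all $v$ with spectrum in $\Sigma\times[-\eta,\eta]$. It is finite, and it is $O(1)$ for $\eta\ge\eps_0$. So let $\eps,\eta\le\eps_0$ and $\|v\|_2=1$. Put $\kappa=(\eps+\eta)^b$, where $0<b<1/(d+3)$ is small.

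Suppose first that $L\ge2$, and split off by a sharp cutoff the part of $v$ where $\max_{i<j<n}|\tau_j|>\kappa$. For this part, cut $[0,1]$ into intervals of length between $\kappa/2$ and $\kappa$, and rescale. The coordinates with $j\le i$ stay bounded, while $\mu=\max_{i<j<n}|\tau_j|$ now lies between $1$ and $C\kappa^{-n}$. Each dyadic range of $\mu$ is contained in a dilate of a fixed set of type $L-1$. By induction, this part contributes at most
\[
C\kappa^{-C}\eta^{1/(2L-2)}\lesssim\eta^{1/(2L)+b},
\]
if $b$ is small enough in terms of $d$. In all cases we are left with a function, again called $v$, on whose spectrum $|\tau_j|\le\kappa$ for $i<j\le n$.

Let $\tau,\tilde\tau$ lie in this spectrum. The function $y\mapsto(\Gamma_y^T\tau)_{i+1}$ is $O(\kappa)$ at $0$, and its derivative is at least $\frac12$. Hence there is a constant $C_1$ such that
\begin{equation}\label{sep}
|\Gamma_t^T\tau-\Gamma_{t'}^T\tilde\tau|\le2\kappa\quad\Longrightarrow\quad|t-t'|\le C_1\kappa .
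\end{equation}
By averaging, choose $t_*\in[\frac14,\frac34]$ so that the restriction of $v$ to $|t-t_*|\le C_1\kappa$ has norm $O(\kappa^{1/2})$. This restriction contributes $O(\kappa^{1/2}T\eta^{1/(2L)})$. Let $v_-$ and $v_+$ be the parts of $v$ to its left and right.

Take a Schwartz function $\omega$ with $\|\omega\|_2=1$ and spectrum in the unit ball. By \eqref{sep}, for each $x$ the two functions $w\mapsto\omega(\kappa w)\cA v_\pm^w(x)$ are orthogonal. So \eqref{lin1} gives
\[
\|\cA(v_-+v_+)\|_2\le\Big(\int\big(\|\cA v_-^w\|_2^2+\|\cA v_+^w\|_2^2\big)\kappa^d|\omega(\kappa w)|^2dw\Big)^{1/2}+C\eps\kappa^{-d-2}T\eta^{1/(2L)} .
\]
Now rescale $[0,t_*]$ and $[t_*,1]$, which have lengths $\rho_\pm\in[\frac14,\frac34]$. Since $\kappa$ is small, the new spectra lie in $\Sigma\times[-\rho_\pm^{-L}\eta,\rho_\pm^{-L}\eta]$. By \eqref{resc} and the bound for the Jacobian of $Z_{t_*}$,
\[
\|\cA v_\pm^w\|_2\le(1+C\eps)\,T(\rho_\pm\eps,\rho_\pm^{-L}\eta)\,\eta^{1/(2L)}\|v_\pm\|_2 .
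\]
We have $\eps\kappa^{-d-2}\le\kappa$ and $\|v_-\|_2^2+\|v_+\|_2^2\le1$. Absorbing the terms that contain $T$, we arrive at
\[
T(\eps,\eta)\le\big(1+C(\eps+\eta)^{b/2}\big)\sup_{1/4\le\rho\le3/4}T(\rho\eps,\rho^{-L}\eta)+C\eta^b .
\]
Iterate until the second argument exceeds $\eps_0$. The first argument decreases geometrically and the second increases geometrically. So the product of the factors and the sum of the error terms are bounded, and $T\lesssim1$. \qed

\subsection{Proof of Proposition \ref{L2}(b) and (c)}
Let $x_B$ be the center of $B$. Let $\varphi$ be a Schwartz function with spectrum in $[-1,1]$ and $|\varphi|\ge1$ on a large interval about $0$, and put
\[
v(t,z)=f(t,z')\,\varphi\big((z_n-(Z_tx_B)_n)/R\big).
\]
For $x\in B$ and $z=Z_tx$, the reciprocal of the last factor and its $t$-derivative are $O(1)$, by \eqref{gron}. So $|\cR f|\lesssim[v]_{[0,1]}$ on $B$ by \eqref{ibp}. Now (b) follows from (a) with $\eta=1/R$.

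For (c), suppose first that the spectrum lies in $\{|\tau|\approx\mu\}$. We may assume $\mu\gg\nu$. Split $v$ smoothly at $|\tau_n|\approx(\mu\nu)^{1/2}$. The part with large $\tau_n$ has $L^q$ norm $O((\nu/\mu)^{1/2})$. For the other part, use (a) with $L=n$ after a dilation, and interpolate with $L^\infty$. This gives the bound $(\nu/\mu)^c$. For general $v$, apply this bound to the Littlewood--Paley pieces of $v(t,z+w)-v(t,z)$. The result is
\[
\sum_{\mu\text{ dyadic}}\min\{1,\mu|w|\}(\nu/\mu)^c\lesssim(\nu|w|)^c.\qquad\qed
\]

\section{$L^p$-Sobolev Estimate}\label{sob}

At $p=2n$ the pieces do not decay in $\ell$, so the summation argument of \cite{Be21}, which rests on \cite{PRS}, is not available. We use positivity instead.

\subsection{A summation lemma}
Let $\E_k$ be the averaging operator over dyadic cubes of side $2^{-k}$, and let $W_\sigma(x)=\sigma^{-d}\langle x/\sigma\rangle^{-d-1}$. For $u\ge0$ we have $(u*W_\sigma)\circ Z_t\approx(u\circ Z_t)*W_\sigma$. Part (i) of the next lemma is Garsia's lemma \cite{Ga}, and part (ii) has the same proof.

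\begin{lem}\label{sum}
Let $1<q<\infty$, and let $\theta_k=\E_k\theta_k$ be finitely many nonnegative functions in $L^q$.
\begin{enumerate}
\item[(i)] $\|\sum\theta_k\|_q\le q\,\|\sup_j\E_j\sum_{k\ge j}\theta_k\|_q$.
\item[(ii)] If $\E_{k-m}\theta_k\le\Psi_k*W_{2^{m-k}}+e_{k,m}$ for all $m\ge0$, where $\Psi_k,e_{k,m}\ge0$, then
\[
\Big\|\sum\theta_k\Big\|_q\lesssim\Big\|\sum\Psi_k\Big\|_q+\sum_{m\ge0}\Big(\sum_k\|e_{k,m}\|_q^q\Big)^{1/q}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=\sum\theta_k$, $U_k=\sum_{j\le k}\theta_j$ and $Y_j=U_j^{q-1}-U_{j-1}^{q-1}$. Since $U^q\le q\sum_k\theta_kU_k^{q-1}$,
\[
\int U^q\le q\sum_{j\le k}\int Y_j\,\E_j\theta_k .
\]
The $Y_j$ are nonnegative and their sum is $U^{q-1}$, so H\"older's inequality gives (i). For (ii) use also $\sum_j\|Y_j\|_{q'}^{q'}\le\|U\|_q^q$ and $\|\sum_jY_j*W_{2^{-j}}\|_{q'}\lesssim\|\sum_jY_j\|_{q'}$. The last inequality follows by duality from the maximal theorem.
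\end{proof}

\subsection{The square functions of type one}

\begin{prop}\label{gprop}
Let $p=2n$, and let $f_{r,\delta}$ be finitely many functions with spectra in $Q_{r,\delta}$. Put $N_r=\|(\sum_\delta|f_{r,\delta}|^2)^{1/2}\|_p$. Then
\[
\Big\|\sum_r\Big(\sum_\delta g_{r,\delta}(f_{r,\delta})^2\Big)^{1/2}\Big\|_p\lesssim\Big(\sum_rN_r^p\Big)^{1/p}.
\]
\end{prop}

\begin{proof}
We will show that for $r=2^{-k}$ the function $\sum_\delta g_{r,\delta}(f_{r,\delta})^2$ has a majorant $H_r\in L^n$ with
\begin{equation}\label{H}
\|\E_{k-j}H_r\|_n+\|\E_{k+j+1}H_r-\E_{k+j}H_r\|_n\lesssim2^{-cj}N_r^2,\qquad j\ge0 .
\end{equation}
Assume this. Put $H_{r,0}=\E_kH_r$ and $H_{r,j}=|\E_{k+j}H_r-\E_{k+j-1}H_r|$ for $j\ge1$. Then $H_r^{1/2}\le\sum_jH_{r,j}^{1/2}$. For $m\ge j$ we have $\E_{k+j-m}H_{r,j}\le2\E_{k+j-m}H_r$. So \eqref{H} and Jensen's inequality give
\[
\|\E_{k+j-m}H_{r,j}^{1/2}\|_p\lesssim2^{-c\max\{j,m-j\}}N_r,\qquad m\ge0 .
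\]
Apply Lemma \ref{sum}(ii) for each $j$, with $q=p$ and $\Psi=0$, and sum in $j$. This gives the proposition.

By a dilation it suffices to prove \eqref{H} for $r=1$. For $t$ in a dyadic interval $I$ of length $\delta$, put
\[
\cT_\delta f(t,z)=\delta^{-1}\cR(\1_If)(Z_t^{-1}z).
\]
Then $g_{1,\delta}(f)^2=\cA|\cT_\delta f|^2$.

\emph{Step 1.} Let $M_\delta$ be the multiplier $\varphi((\delta^{n-j}\tau_j)_j)$, where $\varphi\in C_c^\infty(\{\tau_{n-1}\ne0\})$. For arbitrary functions $f_\delta$ put $v=\sum_\delta|\cT_\delta M_\delta f_\delta|^2$. We claim that for dyadic $\sigma$,
\begin{equation}\label{V}
\|v*W_\sigma\|_n\lesssim\Big\|\Big(\sum|f_\delta|^2\Big)^{1/2}\Big\|_p^2\cdot\begin{cases}\log(2/\sigma),&\sigma\le1,\\ \sigma^{-1/2},&\sigma\ge1.\end{cases}
\end{equation}
By \eqref{resc} with $i=n$ and Proposition \ref{L2}(b) with $L=1$, the operators $\cT_\delta M_\delta$ are uniformly bounded from $L^2(dt\,dz')$ to $L^2(dt\,dz)$. They are also bounded on $L^\infty$, and hence on $L^p$. This takes care of the terms with $\delta>\sigma$, so we assume $\delta\le\sigma$. Define
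\[
\mathfrak C(t,x)^2=\sup_{J\ni t}\ \frac1{|J||Q|}\int_J\int_Q\ \sum_{\delta\le|J|}|\cT_\delta M_\delta f_\delta(t',Z_{t'}y)|^2\,dy\,dt',
\]
where $J$ is dyadic and $Q$ is the dyadic cube of side $\sigma$ containing $x$. Each summand is constant in $t'$ on dyadic intervals of length $\delta$. So Lemma \ref{sum}(i), applied in the variable $t$, gives $\|v*W_\sigma\|_n\lesssim\|\mathfrak C\|_p^2$.

The sublinear map $(f_\delta)\mapsto\mathfrak C$ is bounded from $L^2(\ell^2)$ to $L^{2,\infty}$, by the maximal theorem. Now suppose that $\sum|f_\delta|^2\le1$, and fix $J$ and $Q$. Split $f_\delta$ according to whether $|z'-(Z_tx)'|\le C\sigma$ or not. The kernel of $M_\delta$ decays rapidly beyond distance $\delta$, so the far parts contribute at most $C\sum_\delta(\delta/\sigma)^2\lesssim\min\{1,\sigma^{-2}\}$. The squared $L^2$ norms of the near parts over $t\in J$ add up to $O(|J|\sigma^n)$. So the near parts contribute $O(\sigma^{-1})$, by the $L^2$ bound for $\cT_\delta M_\delta$. They also contribute $O(1)$, by the Cauchy--Schwarz inequality and the $L^2$ bound for $M_\delta$. Thus $\mathfrak C^2\lesssim\min\{1,\sigma^{-1}\}$. The Marcinkiewicz theorem now gives \eqref{V}, since $1-1/n\ge1/2$.

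\emph{Step 2.} Let $f_\delta=f_{1,\delta}$ and $N_1=1$. By the one-dimensional Sobolev inequality,
\[
|\cT_\delta f_\delta(t,z)|^2\lesssim\int\big(|\cT_\delta f_\delta|^2+|\partial_n\cT_\delta f_\delta|^2\big)(t,z+y\mathbf e_n)\,\frac{dy}{1+y^2} .
\]
Apply \eqref{lin2} with $i=n$ and $\rho=\delta$. It shows that the sum over $\delta$ of the expressions in parentheses is at most a constant times an average of functions of the form considered in Step 1. In these, $f_\delta$ is multiplied by the indicator of a set of $t$, and the derivatives $\delta^{n-m}\partial_m$ are absorbed into $M_\delta$. Hence $\sum_\delta|\cT_\delta f_\delta|^2$ has a majorant $v$ that satisfies \eqref{V} and $|\partial_nv|\lesssim v$. Let $H_1=\cA v$.

Since $\E_{-j}H_1\lesssim\cA(v*W_{2^j})$, the first half of \eqref{H} follows from \eqref{V}. For the second half, let $v=\sum_{m\ge0}v_m$ be the inhomogeneous Littlewood--Paley decomposition in $z$. Then
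\[
|v_m|+|\partial_nv_m|+2^{-m}|\nabla v_m|\lesssim v*W_{2^{-m}} .
\]
By \eqref{V} and Proposition \ref{L2}(c), $\|\cA v_m\|_n\lesssim(1+m)2^{-cm}$ and $\|\nabla\cA v_m\|_n\lesssim(1+m)2^m$. Poincar\'e's inequality gives
\[
\|\E_{j+1}H_1-\E_jH_1\|_n\lesssim\sum_{m\ge0}(1+m)\min\{2^{-cm},2^{m-j}\},
\]
which decays geometrically in $j$.
\end{proof}

For fixed $\eta,\kappa$, different $\ell$ give different $r$ in \eqref{rd}. So Lemma \ref{typeone} and Proposition \ref{gprop} show that \eqref{hyp} holds for $L=n$ and $p=q=2n$, with $A\lesssim1$. We assume from now on that $\Lambda\le\eps_1$, so that the conclusions of Proposition \ref{decoupling} hold in this case.

\subsection{The critical exponent}
Let $\psi\in C_c^\infty(\rr^n\setminus\{0\})$ and $f^k=\psi(2^{-k}D)f$.

\begin{prop}\label{crit}
Let $p=2n$ and $F_k=2^{k/p}\cR f^k$. Then $\|(\sum_k|F_k|^2)^{1/2}\|_p\lesssim\|f\|_p$.
\end{prop}

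\begin{proof}
By a partition of unity and a dilation, we may assume that the support of $\psi$ either lies in $\{|\tau-\mathbf e_0|_\infty\le c_1/2\}$ or has type $n-1$. We treat the first case, and comment on the second below. Proposition \ref{decoupling} and \eqref{lp} give $\|F_k\|_p\lesssim\|f^k\|_p$. Also $\sum_k\|f^k\|_p^p\lesssim\|f\|_p^p$.

Decompose $f^k$ into pieces $f^k_{\ell,\eta,\kappa}$, using the multipliers of Sections \ref{decomp} and \ref{dec} dilated by $2^k$. Put
\[
A_k=\sum_{\eta,\kappa}\kappa^{1/(2n)}\sum_\ell g_{r,\delta}(f^k_{\ell,\eta,\kappa}),\qquad r=\frac{2^{n\ell-k}}{\eta\kappa},\quad\delta=2^{-\ell}\kappa .
\]
Fix $\eta$ and $\kappa$. The pair $(k,\ell)$ is determined by $(r,\delta)$. It is also determined, up to $O(1)$, by the dyadic sizes of $\tau_0$ and $\tau_{n-1}$ on the spectrum of $f^k_{\ell,\eta,\kappa}$. So the Littlewood--Paley inequality in these two variables and the vector-valued maximal inequality \cite{FS71}, applied in each variable, give
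\[
\Big\|\Big(\sum_{k,\ell}|f^k_{\ell,\eta,\kappa}|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p
\]
uniformly in $\eta,\kappa$. Since $p\ge2$, the left side dominates $(\sum_rN_r^p)^{1/p}$. By Minkowski's inequality and Proposition \ref{gprop},
\begin{equation}\label{Ak}
\Big\|\sum_kA_k^2\Big\|_n\lesssim\|f\|_p^2 .
\end{equation}

We claim that for $m\ge0$,
\begin{equation}\label{dom}
\E_{k-m}|F_k|^2\lesssim A_k^2*W_{2^{m-k}}+e_{k,m},\qquad\|e_{k,m}\|_n\lesssim2^{-cm}\|f^k\|_p^2 .
\end{equation}
By a dilation we may take $k=0$. Normalize $\|f^0\|_p=1$ and write $f_\ell=P_\ell f^0$. Let $\ell_1=\lfloor c_3m\rfloor$ and $\rho=2^{-\ell_1}$, where $0<c_3\le1/(2n)$ is small.

\emph{The terms with $\ell<\ell_1$.} Consider the operator $g\mapsto(\E_{-m}|\cR P_\ell g|^2)^{1/2}$. On $L^{p-1}$ it has norm $O(2^{C\ell})$, by \eqref{piece}. On $L^\infty$ it has norm $O(2^{-m/(2n)})$. To see this, write $P_\ell g=\tilde\psi(D)P_\ell g$ with a fixed $\tilde\psi\in C_c^\infty(\rr^n\setminus\{0\})$. Given a cube of side $2^m$ with center $x_0$, apply Proposition \ref{L2}(b) to the contribution of the part of $P_\ell g$ where $|z'-(Z_tx_0)'|\le C2^m$. The rest contributes $O(2^{-m})$, by the decay of the kernel. By interpolation, the norm on $L^p$ is $O(2^{C\ell-cm})$. So these terms can be put into $e_{0,m}$ if $c_3$ is small.

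If the support of $\psi$ has type $n-1$, then Proposition \ref{lower} and this argument alone give $\|F_k\|_p\lesssim\|f^k\|_p$ and \eqref{dom}, with $A_k=0$.

\emph{The terms with $\ell\ge\ell_1$.} Let $v=\cT_\rho f_{\ge\ell_1}$. Then $\cA v=\cR f_{\ge\ell_1}$ and $\rho\,\cA|v|^2=b_{\ell_1}^2$. Let $P$ be the multiplier $\varphi(D_\rho^{-1}\tau)$ on $\rr^d$, where $\varphi\in C_c^\infty(\{|\tau_0-1|<\frac12\})$ equals $1$ near all the points $\Gamma_y^T\tau$ with $|y|\le1$ and $|\tau-\mathbf e_0|_\infty\le c_1$. For $t\in I\in\cI_{\ell_1}$, the kernel of $P$ reproduces the function $w\mapsto\cR(\1_If_{\ge\ell_1}^{w,t})(x)$. So \eqref{lin1} and Proposition \ref{decoupling} give
\[
\|v-Pv\|_p\lesssim\rho^{1/2}\cB_{\ell_1}(f_{\ge\ell_1})\lesssim\rho^{1/2},
\]
and $\cA(v-Pv)$ can be put into the error.

By Proposition \ref{L2}(a), $\cA P$ has norm $O(\rho^{1/2})$ on $L^2$. Since $\rho^{-n}\le2^{m/2}$, the kernel of $P$ is $O(\rho W_{2^m})$ outside the ball of radius $2^m$. Splitting $v$ into a near part and a far part as above, we obtain
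\[
\E_{-m}|\cA Pv|^2\lesssim\rho\,(\cA|v|^2)*W_{2^m}=b_{\ell_1}^2*W_{2^m}.
\]
By Proposition \ref{decoupling} and Lemma \ref{typeone}, $b_{\ell_1}\lesssim A_0+e_{\ell_1}+\sum_{\ell\ge\ell_1}e_\ell'$. The last two terms have $L^p$ norm $O(\rho^c)$. This proves \eqref{dom}.

Now let $j\ge0$, and apply Lemma \ref{sum}(ii) with $q=n$ to $\theta_{k+j}=\E_{k+j}|F_k|^2$. For the first $j$ values of $m$ use $\|F_k\|_p\lesssim\|f^k\|_p$, and for the others use \eqref{dom}. With \eqref{Ak} this gives
\[
\Big\|\sum_k\E_{k+j}|F_k|^2\Big\|_n\lesssim(1+j)\|f\|_p^2 .
\]
By \eqref{lin2}, the same bound holds with $2^{-k}\nabla F_k$ in place of $F_k$: replace $\psi$ by $\tau_m\psi$ and $f$ by $\1_{\{t\le u\}}f$, and average in $u$. The proposition follows, since Poincar\'e's inequality gives
\[
|F_k|\lesssim\E_k|F_k|+\sum_{j\ge0}2^{-j}\,\E_{k+j}|2^{-k}\nabla F_k| .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
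Let $1<p\le2n$ and $s=s(p)$, and let $B$ be a unit ball. We claim that
\begin{equation}\label{final}
\Big\|\Big(\sum_{k\ge1}|2^{ks}\cR f^k|^2\Big)^{1/2}\Big\|_{L^p(B)}\lesssim\|f\|_p .
\end{equation}
For $p=2n$ this is Proposition \ref{crit}. For $p=2$ it follows from Proposition \ref{L2}(b) with $L=n$, after a dilation. Moreover $(\sum|\cR f^k|^2)^{1/2}\le\cR(\sum|f^k|^2)^{1/2}$. So the analogue of \eqref{final} with $s=0$ holds from $L^1([0,1];H^1(\rr^n))$ to $L^1(B)$, where $H^1$ is the Hardy space. Complex interpolation \cite{FS72} gives \eqref{final} for the remaining $p$.

Choose $\psi$ so that $f=f^{\rm low}+\sum_{k\ge1}f^k$, where $f^{\rm low}$ has bounded spectrum. Clearly $\|\chi\cR f^{\rm low}\|_{L^p_1}\lesssim\|f\|_p$. Let $u_k=\chi\cR f^k$ and $\tilde u_k=|u_k|+2^{-k}|\nabla u_k|$. By \eqref{final} and \eqref{lin2},
\[
\Big\|\Big(\sum_k|2^{ks}\tilde u_k|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
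\]
The $j$th Littlewood--Paley piece of $u_k$ is at most $C\min\{1,2^{k-j}\}$ times the maximal function of $\tilde u_k$. Since $0<s<1$, the vector-valued maximal inequality gives $\|\sum u_k\|_{L^p_s}\lesssim\|f\|_p$.

For $p>2n$, interpolate the analytic family $(I-\Delta)^{\zeta/2}\chi\cR$ as in \cite{FS72}. It is bounded on $L^{2n}$ for $\operatorname{Re}\zeta=1/(2n)$, and from $L^\infty$ to $BMO$ for $\operatorname{Re}\zeta=0$. This gives the gain $1/p$. The sharpness of $s(p)$ was shown in Section \ref{examples}, so the proof is complete. \qed

\end{document}
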